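\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}{\mathbb{E}}

\title{Credible Persuasion by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Liu show that an outcome of a persuasion problem is stable exactly when it is obedient and cyclically monotone. I give a self-contained proof whose hard direction consists of taking the expectation of the cyclical monotonicity inequality along one finite random list. The list is an initial segment of a Markov chain used by Beiglb\"ock, whose appeal to the ergodic theorem turns out to be unnecessary. The proof also needs no duality, potential function, cycle decomposition or rational approximation. The same computation gives a sharp bound on the Sender's gain from deviating when only short cycles have been checked.
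\end{abstract}

\section{Introduction}\label{sec:intro}

A school that publishes its grade distribution cannot quietly give every student an A, but it can still change which students receive the A's. \citet{LL} call a disclosure policy \emph{credible} if the informed party (Sender; she) gains nothing from hidden changes of this kind, given the response of her audience (Receiver; he). Their main theorem reduces credibility to \emph{cyclical monotonicity}: the Sender must not gain by taking a finite list of the state-action pairs that occur and rotating the actions along it.

One direction is easy, since a rotation is itself a hidden change. The difficulty lies in the converse. Why should every profitable hidden change imply a profitable rotation? Lin and Liu answer by citing Kantorovich duality. This paper shows that linearity of expectation is enough.

\medskip
Their used-car example shows how. A seller earns $2$ from any sale, $1$ from keeping a high-quality car, and $0$ from keeping a low-quality car. Table~\ref{tab:cars} displays the outcome $\pi$ of the policy she promises, worth $1.2$ per car, and the outcome $\pi'$ of a deviation, worth $1.5$ per car. The two have the same row sums and the same column sums.

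\begin{table}[ht]
\centering
\begin{tabular}{l|cc}
\toprule
Promise $\pi$ & Sold & Kept\\
\midrule
High & $0.3$ & $0$\\
Low & $0.3$ & $0.4$\\
\bottomrule
\end{tabular}
\hspace{3em}
\begin{tabular}{l|cc}
\toprule
Deviation $\pi'$ & Sold & Kept\\
\midrule
High & $0$ & $0.3$\\
Low & $0.6$ & $0.1$\\
\bottomrule
\end{tabular}
\caption{A Promise and a Deviation}\label{tab:cars}
\end{table}

Pick a car at random and draw the treatment, sold or kept, that $\pi'$ would give to a car of its quality. Pick the next car at random among those that receive this treatment under $\pi$. Continue until six cars are listed. Because the marginals agree, each listed car with its own treatment is a draw from $\pi$, so the list is worth $6\times1.2=7.2$ on average. Now give each car its successor's treatment, and give the last car the treatment of the first. The first five cars become draws from $\pi'$, and the sixth earns at least $0$. The rotated list is thus worth at least $5\times1.5=7.5$ on average, so some rotation is profitable.

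The general proof is the same. On a list of length $n$, the Sender collects the expected gain from her deviation $n-1$ times and pays a bounded cost, once, to close the cycle.

\medskip
Section~\ref{sec:model} states the model and the theorem. Section~\ref{sec:short} applies the argument to short cycles, Section~\ref{sec:discussion} compares it with earlier proofs, and Section~\ref{sec:conclusion} concludes. The complete proof of the theorem is Appendix~\ref{app:main}, which uses only the definitions.

\paragraph{Related Literature:}
Theorem~\ref{thm:main} is Theorem 1 of \citet{LL}, and its obedience condition is the usual one \citep{BM}. Its core is the classical fact that cyclically monotone transport plans are optimal, which Lin and Liu take from \citet[Theorem 5.10]{Villani}. \citet{DKW} survey the proofs. The standard one constructs a potential, following \citet{Rockafellar}, \citet{Rochet} and \citet{Ruschendorf}. On finite sets one can instead decompose a deviation into cycles, as in the theory of network flows \citep{AMO}. Lin and Liu also sketch a route through rational approximation and permutations.

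The closest work is \citet{Beiglbock}, who alternates between two plans to build a stationary sequence and then applies the pointwise ergodic theorem.\footnote{I describe the details of Beiglb\"ock's argument from memory. References to Lin and Liu are to their May 2022 preprint; as I recall, their journal version completes the sketch by means of the Birkhoff--von Neumann theorem.} I take the alternating construction from him. \citet{ELN} give a related recent proof, which approximates general perturbations of a plan by finitely supported ones. My contribution is to stop the chain after $n$ steps and take expectations before passing to any limit, which removes the one substantial theorem from Beiglb\"ock's argument. The easy direction and the treatment of the Receiver are standard, and are included so that the proof is complete.

\section{Model}\label{sec:model}

\subsection{Setup}

The model is Lin and Liu's. The sets of states $\Theta$, actions $A$ and messages $M\supseteq A$ are finite. The prior $\mu_0\in\Delta(\Theta)$ has full support, and the payoffs $u_S,u_R:\Theta\times A\to\mathbb{R}$ are arbitrary. Subscripts on a distribution denote its marginals.

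A \emph{test} is a distribution $\lambda\in\Delta(\Theta\times M)$ with $\lambda_\Theta=\mu_0$. A \emph{profile} $(\lambda,\sigma)$ pairs a test with a Receiver strategy $\sigma:M\to A$, and gives player $j\in\{S,R\}$ the payoff
\[
U_j(\lambda,\sigma)=\sum_{\theta,m}\lambda(\theta,m)\,u_j(\theta,\sigma(m)).
\]
Write $D(\lambda)$ for the set of tests $\lambda'$ with $\lambda'_M=\lambda_M$.

\begin{definition}
Call $(\lambda,\sigma)$ \textbf{credible} if $U_S(\lambda,\sigma)\ge U_S(\lambda',\sigma)$ for all $\lambda'\in D(\lambda)$.
\end{definition}

\begin{definition}
Call $(\lambda,\sigma)$ \textbf{Receiver incentive compatible} (R-IC) if $U_R(\lambda,\sigma)\ge U_R(\lambda,\sigma')$ for all $\sigma':M\to A$.
\end{definition}

\subsection{Stable Outcome Distributions}

An \emph{outcome distribution} is any $\pi\in\Delta(\Theta\times A)$ with $\pi_\Theta=\mu_0$. Its value to the Sender is $V(\pi)=\sum_{\theta,a}\pi(\theta,a)u_S(\theta,a)$. A profile $(\lambda,\sigma)$ \emph{induces} the outcome distribution $\pi(\theta,a)=\sum_{m\in\sigma^{-1}(a)}\lambda(\theta,m)$.

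\begin{definition}
Call $\pi$ \textbf{stable} if some credible and R-IC profile induces it.
\end{definition}

\begin{theorem}[Lin and Liu]\label{thm:main}
The following two conditions are together necessary and sufficient for an outcome distribution $\pi$ to be stable.
\begin{enumerate}
\item Obedience: for all $a,a'\in A$ with $\pi_A(a)>0$,
\[
\sum_\theta\pi(\theta,a)\,[u_R(\theta,a)-u_R(\theta,a')]\ge0.
\]
\item Cyclical monotonicity: for all $n\ge1$ and $(\theta_1,a_1),\dots,(\theta_n,a_n)\in\supp(\pi)$,
\begin{equation}\label{eq:CM}
\sum_{i=1}^{n}u_S(\theta_i,a_i)\;\ge\;\sum_{i=1}^{n-1}u_S(\theta_i,a_{i+1})+u_S(\theta_n,a_1).
\end{equation}
\end{enumerate}
\end{theorem}

As in the original statement, the pairs in \eqref{eq:CM} need not be distinct. The condition is necessary because the Sender can rotate a small amount of probability along any such list without being detected.

For sufficiency, let $\pi'$ have the same marginals as $\pi$. Starting from $a_1\sim\pi_A$, generate a list by using the conditional distributions of $\pi$ and $\pi'$ in turn:
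\[
a_1\xrightarrow{\ \pi\ }\theta_1\xrightarrow{\ \pi'\ }a_2\xrightarrow{\ \pi\ }\theta_2\xrightarrow{\ \pi'\ }\cdots\xrightarrow{\ \pi'\ }a_n\xrightarrow{\ \pi\ }\theta_n.
\]
Each adjacent pair has the joint distribution written on its arrow. The three terms of \eqref{eq:CM} therefore average to $nV(\pi)$, $(n-1)V(\pi')$ and a bounded number. Letting $n$ grow gives $V(\pi)\ge V(\pi')$.

\section{Application: Checking Only Short Cycles}\label{sec:short}

The proof uses \eqref{eq:CM} at one length at a time, so it remains informative when long cycles have not been checked. Let $\overline V$ and $\underline V$ be the largest and smallest values of $V$ among outcome distributions with the same marginals as $\pi$. When messages are action recommendations, $\overline V-V(\pi)$ is the Sender's gain from her best undetectable deviation.

\begin{proposition}\label{prop:short}
Fix $n\ge2$. If \eqref{eq:CM} holds for all lists of length $n$ in $\supp(\pi)$, then
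\[
\overline V-V(\pi)\le\frac{\overline V-\underline V}{n}.
\]
For every $n\ge 2$, there is an example in which both sides are equal and positive.
\end{proposition}

The factor $1/n$ does not depend on the numbers of states and actions. For instance, a Sender who gains from no pairwise swap already earns at least the midpoint of $\underline V$ and $\overline V$. The bound is analogous to the fact that a matching without short augmenting paths has nearly maximum size \citep{HK}.

\section{Discussion}\label{sec:discussion}

\subsection{Relationship to Earlier Proofs}

Each proof of sufficiency builds an auxiliary object and then establishes facts about it. Table~\ref{tab:proofs} lists what each route requires in the finite model.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{2.6cm}p{5.2cm}p{7.2cm}}
\toprule
Route & Object built & What must then be established\\
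\midrule
Duality & A potential, defined by optimizing over chains of all lengths & It is finite; it supports every pair in $\supp(\pi)$; weak duality then certifies optimality.\\
Network flows & A decomposition of $\pi'-\pi$ into cycles & An alternating cycle exists; removing it preserves signs and marginals; the process terminates.\\
Permutations & Rational approximations of $\pi$ and $\pi'$ & They can be chosen with equal marginals and without enlarging $\supp(\pi)$; they differ by a permutation; it splits into cycles.\\
Ergodic theory & A measure on infinite alternating sequences & Adjacent pairs have laws $\pi$ and $\pi'$; the measure is shift invariant; path averages converge to a limit with the right mean.\\
\midrule
This paper & A finite alternating list & Adjacent pairs have laws $\pi$ and $\pi'$.\\
\bottomrule
\end{tabular}
\caption{Routes from Cyclical Monotonicity to Credibility}\label{tab:proofs}
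\end{table}

The two combinatorial routes do their work in order to represent a deviation exactly by cycles. Averaging avoids that work by tolerating one uncontrolled pair out of $n$. The duality route does its work in order to produce the transfers of \citet{Rochet}. Averaging does not produce them, and Theorem~\ref{thm:main} does not need them.

\subsection{Relationship to \citet{Beiglbock}}

Beiglb\"ock takes a limit along each path and then integrates. The ergodic theorem ensures that the limit exists and has the right integral. If one integrates first, the only limit left is that of $1/n$.

His result covers infinite spaces and unbounded payoffs, so one might suspect that the saving here comes only from finiteness. It does not: the finite list and a truncation also prove the following statement, in which $V(\pi)=\int u_S\,d\pi$.

\begin{proposition}\label{prop:general}
Let $\Theta$ and $A$ be Polish spaces and let $u_S:\Theta\times A\to\mathbb{R}$ be Borel. Let $\pi$ and $\pi'$ be Borel probability measures on $\Theta\times A$ with the same marginals, under both of which $u_S$ is integrable. If \eqref{eq:CM} holds for all finite lists in a Borel set $\Gamma$ with $\pi(\Gamma)=1$, then $V(\pi)\ge V(\pi')$.
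\end{proposition}

I claim no novelty for the statement. Results of this form are due to \citet{ST} and \citet{BGMS}, who use potentials.

\section{Conclusion}\label{sec:conclusion}

The Sender's credibility constraint is a limit of averages of her cyclical monotonicity constraints, and the deviation under consideration supplies the weights. This observation proves the hard direction of Lin and Liu's characterization, for arbitrary payoffs and priors. Stopping before the limit shows how much credibility is secured by cycles of a given length.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

The Receiver optimizes message by message, so a profile $(\lambda,\sigma)$ is R-IC exactly when
\begin{equation}\label{eq:R}
\sum_\theta\lambda(\theta,m)\,[u_R(\theta,\sigma(m))-u_R(\theta,a')]\ge0\qquad\text{for all }m\in M,\ a'\in A.
\end{equation}

\paragraph{Sufficiency:}
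Let $\pi$ satisfy both conditions. Since $A\subseteq M$, we may regard $\pi$ as a test. Let $\sigma$ be the identity on $A$ and arbitrary elsewhere. The profile $(\pi,\sigma)$ induces $\pi$, and obedience gives \eqref{eq:R}. Every $\pi'\in D(\pi)$ has the same marginals as $\pi$, and so is concentrated on $\Theta\times A$. It remains to show that $V(\pi)\ge V(\pi')$.

Fix $n$. Draw $a_1$ from $\pi_A$, and then alternately draw $\theta_i$ from $\pi(\cdot\mid a_i)$ and $a_{i+1}$ from $\pi'(\cdot\mid\theta_i)$, stopping at $\theta_n$. Since the marginals agree,
\[
a_i\sim\pi_A
\ \Rightarrow\ (\theta_i,a_i)\sim\pi
\ \Rightarrow\ \theta_i\sim\pi'_\Theta
\ \Rightarrow\ (\theta_i,a_{i+1})\sim\pi'
\ \Rightarrow\ a_{i+1}\sim\pi_A,
\]
so these laws hold along the whole list. In particular, with probability one, each draw conditions on a point of positive mass and each $(\theta_i,a_i)$ lies in $\supp(\pi)$. Taking expectations in \eqref{eq:CM} gives
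\begin{equation}\label{eq:key}
n\,V(\pi)\;\ge\;(n-1)\,V(\pi')+\E\,u_S(\theta_n,a_1).
\end{equation}
The last term is at least $\min u_S$. Divide by $n$ and let $n\to\infty$ to obtain $V(\pi)\ge V(\pi')$.

\paragraph{Necessity:}
Let a credible and R-IC profile $(\lambda,\sigma)$ induce $\pi$. Summing \eqref{eq:R} over $m\in\sigma^{-1}(a)$ gives obedience. Given $(\theta_1,a_1),\dots,(\theta_n,a_n)\in\supp(\pi)$, choose $m_i\in\sigma^{-1}(a_i)$ with $\lambda(\theta_i,m_i)>0$. Put $m_{n+1}=m_1$ and $\varepsilon=\frac1n\min_i\lambda(\theta_i,m_i)$. With $\delta$ denoting a point mass,
\[
\lambda'=\lambda+\varepsilon\sum_{i=1}^n\big(\delta_{(\theta_i,m_{i+1})}-\delta_{(\theta_i,m_i)}\big)
\]
is nonnegative and has the marginals of $\lambda$, so $\lambda'\in D(\lambda)$. Credibility gives $U_S(\lambda,\sigma)-U_S(\lambda',\sigma)\ge0$, and dividing by $\varepsilon$ yields \eqref{eq:CM}. \qed

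\subsection{Proof of Proposition~\ref{prop:short}}

The derivation of \eqref{eq:key} uses only lists of length $n$. Apply it to a $\pi'$ with $V(\pi')=\overline V$. Since $\theta_n\sim\mu_0$ and $a_1\sim\pi_A$, the law of $(\theta_n,a_1)$ has the same marginals as $\pi$, so $\E\,u_S(\theta_n,a_1)\ge\underline V$. Hence $nV(\pi)\ge(n-1)\overline V+\underline V$, which is the stated bound.

For equality, let $\Theta=A=\mathbb{Z}/(n+1)\mathbb{Z}$, let $\mu_0$ be uniform, and let $\pi$ be uniform on the diagonal. Set
\[
u_S(\theta,a)=\begin{cases}0&\text{if }a=\theta,\\ 1&\text{if }a=\theta+1,\\ -(n-1)&\text{otherwise.}\end{cases}
\]
For a list of length $n$ on the diagonal, the left side of \eqref{eq:CM} is $0$. If one of the $n$ summands on the right equals $-(n-1)$, their total is at most $0$. Otherwise every step of the closed walk $\theta_1,\dots,\theta_n,\theta_1$ is $0$ or $+1$. The number of $+1$ steps is then a multiple of $n+1$ and at most $n$, so it is zero and the total is $0$. Thus the hypothesis holds.

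The uniform distributions on $\{a=\theta+1\}$ and $\{a=\theta+2\}$ attain $\overline V=1$ and $\underline V=-(n-1)$. As $V(\pi)=0$, both sides of the bound equal $1$. \qed

\subsection{Proof of Proposition~\ref{prop:general}}

For $n\ge2$, draw the list of Appendix~\ref{app:main} using regular conditional distributions, which exist on Polish spaces. The variables
\[
X_i=u_S(\theta_i,a_{i+1})-u_S(\theta_i,a_i),\qquad 1\le i<n,
\]
have a common law that does not depend on $n$. They are integrable, with mean $g=V(\pi')-V(\pi)$. Fix $(\theta_0,a_0)\in\Gamma$. Applying \eqref{eq:CM} to $(\theta_0,a_0),\dots,(\theta_n,a_n)$ gives, almost surely,
\[
\sum_{i=1}^{n-1}X_i\;\le\;R_n\equiv\big[u_S(\theta_0,a_0)-u_S(\theta_0,a_1)\big]+\big[u_S(\theta_n,a_n)-u_S(\theta_n,a_0)\big].
\]
Let $\varepsilon>0$, and choose $L>0$ with $\E(|X_1|-L)^+\le\varepsilon$. Each bracket in $R_n$ is a real random variable whose law does not depend on $n$. Hence there is $K\ge0$ with $\Pr(R_n>K)\le\varepsilon/L$ for all $n$. Considering the cases $R_n\le K$ and $R_n>K$ separately shows that
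\[
\sum_{i=1}^{n-1}X_i\;\le\;K+\sum_{i=1}^{n-1}\Big[(|X_i|-L)^++L\,\mathbf{1}\{R_n>K\}\Big].
\]
Taking expectations yields $(n-1)g\le K+2(n-1)\varepsilon$. Divide by $n-1$, let $n\to\infty$, and then let $\varepsilon\to0$ to conclude that $g\le0$. \qed

\end{document}
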